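\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\re}{Re}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
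\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title[No dimension-free Positivstellensatz]{There is no dimension-free Positivstellensatz for matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the matrix versions of Artin's theorem and of the Krivine-Stengle theorem are not uniform in the size of the matrices once there are two variables. We construct positive definite quadratic $N\times N$ matrix polynomials for which every matrix denominator has degree at least of order $\sqrt N$, and every Krivine-Stengle multiplier has degree at least of order $N$. We then determine the von Neumann algebras over which Hilbert's 17th problem, in its stable form with operator denominators, has a positive solution. Among factors, it fails exactly for those of type $\mathrm{II}_1$. Finally, we prove that no other form of certificate is uniform in the size: every complete system of algebraic certificates of bounded degree needs at least of order $N^2\log N$ unknowns.
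\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

A symmetric matrix polynomial $\bF\in M_N(\RR[x_1,\ldots,x_d])$ is \textit{positive semidefinite} if $\bF(p)\succeq0$ for every $p\in\RR^d$. The obvious examples are the elements of the set $\Sigma_N$ of all finite sums of hermitian squares $\bG^T\bG$, where $\bG\in M_N(\RR[x_1,\ldots,x_d])$. The following theorem describes all examples. Assertion (2), the matrix version of Artin's theorem, is due to Gondard and Ribenboim \cite{gr} and to Procesi and Schacher \cite{ps}. Assertion (3) is the unconstrained case of the matrix Krivine-Stengle theorem of Cimpri\v c \cite{c}.

\begin{mainthm}
\label{theorema}
For every symmetric $\bF\in M_N(\RR[x_1,\ldots,x_d])$, the following are equivalent:
\begin{enumerate}
\item $\bF$ is positive semidefinite.
\item $q^2\bF\in\Sigma_N$ for some nonzero $q\in\RR[x_1,\ldots,x_d]$.
\item $\bF\bS=\bS\bF=\bF^{2k}+\bS'$ for some $\bS,\bS'\in\Sigma_N$ and $k\ge0$.
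\end{enumerate}
\end{mainthm}

Both certificates are obtained by reduction to scalar polynomials, through diagonalization or through the characteristic polynomial, so the degrees that the proofs produce grow with $N$. We ask whether this is a defect of the method. Is there a Positivstellensatz that does not depend on $N$, and does the theory extend to polynomials with operator coefficients?

In one variable the answer is positive and no denominator is needed \cite{j,ros}; see \cite{jz} for versions with constraints. It is also positive for freely noncommuting variables \cite{jkv}. In several commuting variables, strictly positive matrix polynomials on compact sets have the certificates of \cite{sh}. Certificates without denominators, however, admit no degree bounds even for $N=1$ \cite{sche}, and so they do not extend to positive semidefinite operator polynomials \cite{dkmv}. Scalar denominators do not help either. By Reznick's theorem \cite{rez}, no single $q$ works for all nonnegative polynomials of a given degree, and Jindal, Klep and Vol\v ci\v c \cite{jkv} deduce that assertion (2) fails for operator coefficients.

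These obstructions come from diagonal matrices, which always have diagonal denominators of bounded degree. The question is therefore about matrix denominators, that is, about relations
$$\bB^T\bF\bB\in\Sigma_N,\qquad \det\bB\ne0.$$
This is the form of Artin's theorem that Schm\"udgen proposed for general $\ast$-algebras \cite[Section 4.1]{sch}. To our knowledge, no lower bound for $\deg\bB$ that grows with $N$ was known. Our first result gives one, even if an identity block may be added to $\bF$.

\begin{mainthm}
\label{theoremb}
For every $n\ge1$ there is a symmetric $\bF_n\in M_{8n}(\RR[x,y])$ of degree $2$ such that $\bF_n(p)\succeq\bI$ for every $p\in\RR^2$ and the following hold.
\begin{enumerate}
\item Suppose that $N\ge 8n$, that $\bB\in M_N(\RR[x,y])$ has degree at most $D$ and $\det\bB\ne0$, and that $\bB^T(\bF_n\oplus\bI_{N-8n})\bB\in\Sigma_N$. Then
$$2N(D+1)^2>n^2.$$
In particular, $D>\frac14\sqrt n-1$ if $N=8n$.
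\item If $\bF_n\bS=\bF_n^{2k}+\bS'$ with $\bS,\bS'\in\Sigma_{8n}$ and $k\ge0$, then $\deg\bS\ge \frac n2-2$.
\end{enumerate}
\end{mainthm}

Our second result settles Hilbert's 17th problem with operator denominators, in the stable form in which an identity block may be added. Note that the certificate in its assertion (1) implies that $\bF$ is positive semidefinite.

\begin{mainthm}
\label{theoremc}
Let $\cM$ be a von Neumann algebra on a separable Hilbert space and let $d\ge2$. The following are equivalent:
\begin{enumerate}
\item For every positive semidefinite $\bF\in\cM[x_1,\ldots,x_d]$ there exist $m\ge0$ and $\bB\in M_{1+m}(\cM)[x_1,\ldots,x_d]$ such that $\bB^*(\bF\oplus\bI_m)\bB$ is a finite sum of hermitian squares and $\bB(p)$ has dense range for almost every $p\in\RR^d$.
\item The same holds with ``almost every'' replaced by ``at least one''.
\item $\cM$ is a finite direct sum of algebras that are properly infinite or of the form $M_n(\cA)$ with $\cA$ abelian.
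\end{enumerate}
In particular, a factor satisfies (1) iff it is not of type $\mathrm{II}_1$.
\end{mainthm}

One might still hope for a dimension-free certificate of some other shape. Our third result excludes this. Let $\cP_N$ be the space of symmetric matrices in $M_N(\RR[x,y])$ of degree at most $2$.

\begin{mainthm}
\label{theoremd}
Fix $\delta\ge1$ and let $N$ be sufficiently large. Let $Z\subseteq\cP_N\times\RR^L$ be the common zero set of any number of polynomials of degree at most $\delta$. Suppose that the projection of $Z$ to $\cP_N$ consists of positive semidefinite elements, and that it contains every $\bF$ with $\bF\succeq\bI$ on $\RR^2$. Then
$$L\ge\frac{N^2\log N}{400\log(4\delta)}.$$
\end{mainthm}

Consider any certificate that consists of identities of bounded degree in a bounded number of unknown matrix polynomials of bounded degree and of size $O(N)$. The identities may be nonlinear and may involve transposes and traces. We may also require constant matrices to be positive semidefinite or invertible, by writing $\bA=\bC^T\bC$ or $\bA\bC=\bI$. Such a certificate has $L=O(N^2)$, so it cannot characterize positivity in two variables. In particular, positivity cannot be described by projecting a free semialgebraic set; see \cite{dnt} for such projections.

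The main step in the proofs of Theorems \ref{theoremb} and \ref{theoremc} is to evaluate a certificate in hermitian matrices $X,Y$ that do not commute, but whose commutator has rank two. In Section \ref{sec2} we show that a denominator of degree $D$ allows $\bF(X,Y)$ only $O(ND^2)$ negative eigenvalues. In Section \ref{sec3} we construct positive definite $\bF$ for which there are of order $N^2$. Our pair $X,Y$ comes from the translations of a lattice with two Aharonov-Bohm fluxes, a standard model in physics. Matrices with commutators of small rank were studied for a different purpose by Elek and Grabowski \cite{eg}. Theorems \ref{theoremb} and \ref{theoremc} are deduced in Sections \ref{sec4} and \ref{sec5}. The proof of Theorem \ref{theoremd} in Section \ref{sec6} follows the counting method of Strassen \cite{str} and Ben-Or \cite{bo}, and uses a theorem of Charbonnel and Moreau \cite{cm}.

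\section{Evaluations in noncommuting pairs}
\label{sec2}

Bold letters denote matrices and polynomials with matrix or operator coefficients. The variables are hermitian and commute with everything, so the involution acts on coefficients. A \textit{sum of hermitian squares} is a finite sum $\bS=\sum_j\bG_j^*\bG_j$. The forms of highest degree cannot cancel in such a sum, hence
\begin{equation}
\label{eqdeg}
\deg\bS=2\max_j\deg\bG_j.
\end{equation}

For $X,Y\in M_s(\CC)$ and an integer $E\ge2$ write
$$\cK_E(X,Y):=\{v\in\CC^s\mid [X,Y]X^aY^bv=0\text{ whenever }a+b\le E-2\}.$$

\begin{lem}
\label{words}
Let $r=\rank[X,Y]$.
\begin{enumerate}
\item The codimension of $\cK_E(X,Y)$ is at most $r\binom E2$.
\item If $a+b\le E$, then every word with $a$ letters $X$ and $b$ letters $Y$ agrees with $X^aY^b$ on $\cK_E(X,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition involves $\binom E2$ linear maps of rank at most $r$, which gives (1). For (2), by induction on the length of the word, it suffices to show that $YX^aY^bv=X^aY^{b+1}v$ for $v\in\cK_E(X,Y)$ and $a+b\le E-1$. If $a\ge1$, then $YX^aY^bv=XYX^{a-1}Y^bv$ by the definition, and we conclude by induction on $a$.
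\end{proof}

If $\bP=\sum\bP_{ab}x^ay^b$ has bounded operators on a Hilbert space $\cH$ as coefficients, we define an operator on $\cH\otimes\CC^s$ by
$$\bP(X,Y):=\sum\bP_{ab}\otimes X^aY^b.$$

\begin{lem}
\label{eval}
Let $X,Y$ be hermitian and let $\xi\in\cH\otimes\cK_E(X,Y)$.
\begin{enumerate}
\item If $\sum_j\deg\bP_j\le E$, then
$$(\bP_1\cdots\bP_m)(X,Y)\xi=\bP_1(X,Y)\cdots\bP_m(X,Y)\xi.$$
\item If $2\deg\bB+\deg\bF\le E$, then
$$(\bB^*\bF\bB)(X,Y)\xi=\bB(X,Y)^*\bF(X,Y)\bB(X,Y)\xi.$$
\item If $\bS$ is a sum of hermitian squares and $\deg\bS\le E$, then $\langle\bS(X,Y)\xi,\xi\rangle\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\bB(X,Y)^*=\sum\bB_{ab}^*\otimes Y^bX^a$, the two sides of (1) or (2) differ only by the order of letters in words of length at most $E$. Hence Lemma \ref{words} applies. Assertion (3) follows from (2) and \eqref{eqdeg}.
\end{proof}

For the rest of this section, $\cM$ is a von Neumann algebra with a faithful normal tracial state $\tau$. Theorem \ref{theoremb} only needs the case $\cM=\CC$. For a projection $P\in M_q(\cM)$ write $\dim P:=(\tau\otimes\Tr)(P)\in[0,q]$. We use two standard facts \cite[Chapter V]{tak}. The left and the right support of a rectangular matrix over $\cM$ have the same dimension; in particular, a square matrix is injective iff it has dense range. If the ranges of two projections $P,Q\in M_q(\cM)$ intersect trivially, then $\dim P+\dim Q\le q$.

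\begin{lem}
\label{kernels}
Let $T(t)=\sum_{j=0}^DT_jt^j$ with $T_j\in M_q(\cM)$. If $T_0$ is injective, then $T(t)$ is injective for all but countably many $t\in\RR$.
\end{lem}

\begin{proof}
We may assume that $D\ge1$. Pick distinct nonzero $t_1,\ldots,t_l$ and let $K_i$ be the projection onto $\ke T(t_i)$. For $v_i\in\ke T(t_i)$ and $j\in\ZZ$ put $m_j=\sum_it_i^jv_i$. For every $h\in\ZZ$ we have
$$\sum_{j=0}^DT_jm_{h+j}=\sum_it_i^hT(t_i)v_i=0.$$
Suppose that $m_1=\cdots=m_D=0$. Since $T_0$ is injective, we get successively $m_0=m_{-1}=\cdots=0$, and so all $v_i$ vanish by Vandermonde's determinant. Thus the $D\times l$ block matrix $[t_i^jK_i]_{j,i}$ has right support $\bigoplus_iK_i$, which gives $\sum_i\dim K_i\le Dq$. This bound does not depend on $l$ and $\tau$ is faithful, so the claim follows.
\end{proof}

Proposition \ref{index} is the main result of this section. Its bound does not depend on the size of $X$ and $Y$.

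\begin{prop}
\label{index}
Let $\bF,\bB\in M_N(\cM)[x,y]$, where $\deg\bF\le2$ and $\deg\bB\le D$. Suppose that $\bB^*\bF\bB$ is a sum of hermitian squares and that $\bB(p)$ is injective for some $p\in\RR^2$. Let $X,Y\in M_s(\CC)$ be hermitian, and let $Q\in M_{Ns}(\cM)$ be a projection such that $\re(Q\,\bF(X,Y)\,Q)\preceq-cQ$ for some $c>0$. Then
$$\dim Q\le N\binom{2D+2}{2}\rank[X,Y].$$
\end{prop}

\begin{proof}
The operator $\bB(X,Y)$ may have a large kernel, so we first move the pair. Write $p=(p_1,p_2)$ and, for $t\in\RR$,
$$X_t:=(1-t)p_1I+tX,\qquad Y_t:=(1-t)p_2I+tY.$$
These matrices are hermitian and $[X_t,Y_t]=t^2[X,Y]$. The operator $\bB(X_t,Y_t)$ is a polynomial in $t$ whose constant term $\bB(p)\otimes I$ is injective. By Lemma \ref{kernels}, we can fix $t$ close to $1$ such that $\bB(X_t,Y_t)$ is injective and $\|\bF(X_t,Y_t)-\bF(X,Y)\|<c$. Then
\begin{equation}
\label{eqneg}
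\re\langle\bF(X_t,Y_t)\eta,\eta\rangle<0\quad\text{for all }\eta\ne0\text{ in the range of }Q.
\end{equation}

Let $E=2D+2$, and let $\Pi\in M_{Ns}(\cM)$ be the tensor product of the unit of $M_N(\cM)$ with the projection onto $\cK_E(X_t,Y_t)$. Let $P$ be the projection onto the closure of the range of $\bB(X_t,Y_t)\Pi$. By injectivity and Lemma \ref{words},
$$\dim P=\dim\Pi\ge Ns-N\binom E2\rank[X,Y].$$
By assertions (2) and (3) of Lemma \ref{eval}, $\langle\bF(X_t,Y_t)\eta,\eta\rangle\ge0$ for every $\eta$ in the range of $P$. By \eqref{eqneg}, the ranges of $P$ and $Q$ intersect trivially. Hence $\dim Q\le Ns-\dim P$.
\end{proof}

\section{The examples}
\label{sec3}

Write $\zeta(t):=(t-i)/(t+i)$. This function maps $\RR$ onto $\TT\setminus\{1\}$, where $\TT$ is the unit circle, and $\zeta(-t)=\zeta(t)^{-1}$. Fix $n\ge1$ and put
$$(t_1,\ldots,t_{4n}):=(x,\ldots,x,\ y,\ldots,y,\ -x,\ldots,-x,\ -y,\ldots,-y),$$
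where each of the four blocks has length $n$. Define $\bR_n\in M_{4n}(\CC[x,y])$ by its action on $u=(u_1,\ldots,u_{4n})$:
$$(\bR_nu)_j:=(t_j+i)u_j-(t_j-i)u_{j-1},\qquad\text{where }u_0:=-u_{4n}.$$
Let
$$\bH_n:=8n^2\,\bR_n^*\bR_n-\bI.$$
If $\bH=\bH'+i\bH''$ is a hermitian matrix polynomial and $\bH',\bH''$ have real coefficients, then its \textit{real form}
$$\bH_\RR:=\left[\begin{array}{cc}\bH'&-\bH''\\ \bH''&\bH'\end{array}\right]$$
is symmetric, and a constant unitary matrix conjugates it to $\bH\oplus\overline{\bH}$. The polynomial of Theorem \ref{theoremb} is $\bF_n:=(\bH_n)_\RR$.

\begin{lem}
\label{positive}
For every $p\in\RR^2$ we have $\bH_n(p)\succeq\bI$ and $\bF_n(p)\succeq\bI$.
\end{lem}

\begin{proof}
Evaluate everything at $p$. Put $\pi_j=\zeta(t_1)\cdots\zeta(t_j)$ and $w_j=u_j/\pi_j$. Since $\pi_0=\pi_{4n}=1$, we have $w_0=-w_{4n}$. The differences $d_j=w_j-w_{j-1}$ satisfy $|d_j|\le|(\bR_nu)_j|$, because $|t_j+i|\ge1$. For every $l$,
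$$2w_l=\sum_{j\le l}d_j-\sum_{j>l}d_j,$$
so $|u_l|^2\le n\|\bR_nu\|^2$ by the Cauchy-Schwarz inequality. Summing over $l$, we get $\|u\|^2\le4n^2\|\bR_nu\|^2$, which means that $\bH_n(p)\succeq\bI$. The claim about $\bF_n$ follows.
\end{proof}

The proof depends on the fact that $\zeta(x)^n$ and $\zeta(y)^n$ commute. We now show that a commutator of rank two can make them anticommute on a space of dimension $2n^2$.

Let $e_{a,b}$, where $a\in\ZZ/2n\ZZ$ and $b\in\ZZ/n\ZZ$, be an orthonormal basis of $\CC^{2n^2}$. Put $\varepsilon(a,b)=-1$ if $b=0$ and $a\in\{1,\ldots,n\}$, and $\varepsilon(a,b)=1$ otherwise. Pick $\omega\in\TT$ which is not a root of unity, and define unitary matrices by
$$Ue_{a,b}:=\omega\,e_{a+1,b},\qquad Ve_{a,b}:=\omega\,\varepsilon(a,b)\,e_{a,b+1}.$$
Their eigenvalues are products of $\omega$ with roots of unity, so they differ from $1$. Hence
$$X_n:=i(I+U)(I-U)^{-1},\qquad Y_n:=i(I+V)(I-V)^{-1}$$
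are hermitian matrices with $\zeta(X_n)=U$ and $\zeta(Y_n)=V$.

\begin{lem}
\label{flux}
We have that:
\begin{enumerate}
\item $[U,V]e_{a,b}=0$ unless $(a,b)=(0,0)$ or $(a,b)=(n,0)$.
\item $\rank[X_n,Y_n]\le2$.
\item $\ke\bR_n(X_n,Y_n)$ has dimension $2n^2$. The matrix $\bH_n(X_n,Y_n)$ is hermitian and acts on this kernel as $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from
$$[U,V]e_{a,b}=\omega^2\big(\varepsilon(a,b)-\varepsilon(a+1,b)\big)e_{a+1,b+1}.$$
For (2), note that $X_n=2i(I-U)^{-1}-iI$ and $Y_n=2i(I-V)^{-1}-iI$, and use the identity $[A^{-1},B^{-1}]=A^{-1}B^{-1}[A,B]B^{-1}A^{-1}$.

To prove (3), observe that $U^ne_{a,b}=\omega^ne_{a+n,b}$, that $V^ne_{a,b}=\omega^n\varepsilon(a,0)e_{a,b}$, and that $\varepsilon(a+n,0)=-\varepsilon(a,0)$. Therefore
\begin{equation}
\label{eqanti}
U^nV^n=-V^nU^n.
\end{equation}
Let $W_j$ be $U$, $V$, $U^{-1}$ or $V^{-1}$ according as $t_j$ is $x$, $y$, $-x$ or $-y$. The kernel of $\bR_n(X_n,Y_n)$ is given by the equations
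\begin{equation}
\label{eqloop}
u_j=W_ju_{j-1}\quad(j=1,\ldots,4n),\qquad u_0=-u_{4n},
\end{equation}
where now $u_j\in\CC^{2n^2}$. By \eqref{eqanti}, $W_{4n}\cdots W_1=V^{-n}U^{-n}V^nU^n=-I$. Thus the last equation follows from the others, and $u_0$ is arbitrary. Finally, each row of $\bR_n$ involves only one of the two variables, so
$$\bH_n(X_n,Y_n)=8n^2\,\bR_n(X_n,Y_n)^*\bR_n(X_n,Y_n)-I.\qedhere$$
\end{proof}

For the linear bound we need a solution of \eqref{eqloop} that stays away from the two exceptional basis vectors.

\begin{lem}
\label{local}
If $E\ge2$ and $2E+1\le n$, then $\ke\bR_n(X_n,Y_n)$ contains a nonzero vector from $\CC^{4n}\otimes\cK_E(X_n,Y_n)$.
\end{lem}

\begin{proof}
Let $(u_j)$ be the solution of \eqref{eqloop} with $u_0=e_{1,1}$. Every $u_j$ is a multiple of some $e_{a,b}$ with $b=1$ or $a\in\{1,n+1\}$. By assertion (1) of Lemma \ref{flux}, $u_j\in\cK_n(U,V)$. By Lemma \ref{words}, we may therefore treat $U$ and $V$ as commuting in any polynomial of degree at most $n$ that is applied to $u_j$. For $0\le a,b\le E$ write
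$$u_j^{a,b}:=i^{a+b}(I+U)^a(I-U)^{E-a}(I+V)^b(I-V)^{E-b}u_j.$$
Clearly $X_nu_j^{a,b}=u_j^{a+1,b}$ for $a<E$. By moving the factors that contain $V$ to the left, we also get $Y_nu_j^{a,b}=u_j^{a,b+1}$ for $b<E$. Hence $u_j^{0,0}\in\cK_E(X_n,Y_n)$.

Each equation $u_j=W_ju_{j-1}$ says that one of $u_{j-1},u_j$ is the image of the other under $U$ or $V$. Since $2E+1\le n$, the vectors $u_j^{0,0}$ satisfy \eqref{eqloop} as well. They are nonzero because $I-U$ and $I-V$ are invertible.
\end{proof}

\section{Degree bounds}
\label{sec4}

\begin{prop}
\label{stengle}
If $\bH_n\bS=\bH_n^{2k}+\bS'$, where $k\ge0$ and $\bS,\bS'$ are sums of hermitian squares in $M_{4n}(\CC[x,y])$, then $\deg\bS\ge\frac n2-2$.
\end{prop}

\begin{proof}
Clearly $\bS\ne0$. Put $E=\deg\bS+2$. By \eqref{eqdeg}, we have $4k\le E$ and $\deg\bS'\le E$. Suppose that $2E+1\le n$ and let $\xi$ be the vector from Lemma \ref{local}. The hermitian matrix $\bH_n(X_n,Y_n)$ maps $\xi$ to $-\xi$. We evaluate the identity in $(X_n,Y_n)$ and use assertion (1) of Lemma \ref{eval} to get
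$$-\langle\bS(X_n,Y_n)\xi,\xi\rangle=\|\xi\|^2+\langle\bS'(X_n,Y_n)\xi,\xi\rangle.$$
This contradicts assertion (3) of the same lemma. Hence $2E\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremb}]
By Lemma \ref{positive}, $\bF_n\succeq\bI$. After conjugation by a constant unitary matrix, $\bH_n$ is a direct summand of $\bF_n$. For (1), apply Proposition \ref{index} with $\cM=\CC$, with the pair $(X_n,Y_n)$, and with the projection $Q$ onto $\ke\bR_n(X_n,Y_n)$ in this summand. By Lemma \ref{flux},
$$2n^2\le N(2D+2)(2D+1)<4N(D+1)^2.$$
For (2), compress the identity to the summand $\bH_n$. A compression of a sum of hermitian squares is again a sum of hermitian squares, so Proposition \ref{stengle} applies.
\end{proof}

\begin{cor}
The Krivine-Stengle theorem fails for operator polynomials. Namely, $\bF=\bigoplus_nn^{-2}\bH_n\in B(\ell^2)[x,y]$ is positive semidefinite, but $\bF\bS=\bF^{2k}+\bS'$ has no solution with $k\ge0$ and sums of hermitian squares $\bS,\bS'\in B(\ell^2)[x,y]$.
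\end{cor}

\begin{proof}
The coefficients of $\bR_n$ have norm at most $2$, so the coefficients of $\bF$ are bounded. The compression of a sum of hermitian squares to the $n$-th summand has a finite positive semidefinite Gram matrix, hence it is a sum of hermitian squares of matrix polynomials. After multiplying the compressed identity by $n^{4k}$, we get from Proposition \ref{stengle} that $\deg\bS\ge\frac n2-2$ for every $n$, which is impossible.
\end{proof}

\begin{rem}
Constraints, even Archimedean ones, do not help. Let $\bW_1,\ldots,\bW_l\in M_{8n}(\RR[x,y])$ be symmetric and positive definite at the origin. For small $\rho>0$, all $\bW_j(\rho X_n,\rho Y_n)$ have positive definite real part. Put $\bF=\bF_n(x/\rho,y/\rho)$. Suppose that $\det\bB\ne0$, $\deg\bB\le D$, and that $\bB^T\bF\bB$ is a sum of terms $\bG^T\bW_j\bG$ with $2\deg\bG+\deg\bW_j\le2D+2$. The proof of Proposition \ref{index}, applied to $(\rho X_n,\rho Y_n)$ and to real parts, again gives $D>\frac14\sqrt n-1$.
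\end{rem}

\begin{rem}
Every positive semidefinite $\bF\in\cP_N$ has a matrix denominator of degree $O(N^2)$. Indeed, symmetric Gaussian elimination diagonalizes $\bF$ by a matrix whose entries are, up to sign, minors of $\bF$. The diagonal entries have degree $O(N)$, so they have denominators of degree $O(N^2)$ by Hilbert's theorem on ternary forms \cite{h}. Thus the optimal degree lies between constant multiples of $N^{1/2}$ and $N^2$. We do not determine its exact order.
\end{rem}

\section{Von Neumann algebras}
\label{sec5}

In this section we prove Theorem \ref{theoremc}. We start with the two positive cases, which are the easier half. The first one is a telescoping argument in the spirit of the Eilenberg swindle.

\begin{prop}
\label{infinite}
Let $\cM$ be a properly infinite von Neumann algebra and let $\bF\in\cM[x_1,\ldots,x_d]$ be positive semidefinite. There exist $\bB,\bG\in M_2(\cM)[x_1,\ldots,x_d]$ such that $\bB^*(\bF\oplus1)\bB=\bG^*\bG$ and $\bB(p)$ has dense range for every $p\in\RR^d$.
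\end{prop}

\begin{proof}
Let $\cM$ act on $\cH$, and let $\cH^\infty$ be the space of square summable sequences $\xi=(\xi_0,\xi_1,\ldots)$ in $\cH$. For $j\ge0$ put
\begin{eqnarray*}
\eta_j&:=&(1+\bF)\xi_{j+1}-(1-\bF)\xi_j,\\
\gamma_j&:=&(1-\bF)\xi_{j+1}-(1+\bF)\xi_j.
\end{eqnarray*}
Define polynomials $\bB\colon\cH^\infty\to\cH\oplus\cH^\infty$ and $\bG\colon\cH^\infty\to\cH^\infty$ by $\bB\xi=(2\xi_0,\eta)$ and $\bG\xi=\gamma$. At every real point,
$$\|\eta_j\|^2-\|\gamma_j\|^2=4\langle\bF\xi_{j+1},\xi_{j+1}\rangle-4\langle\bF\xi_j,\xi_j\rangle.$$
Summing over $j$, we get $4\langle\bF\xi_0,\xi_0\rangle+\|\eta\|^2=\|\gamma\|^2$, which is the required identity.

Suppose that $\bB(p)^*(\alpha,\beta)=0$ and write $F=\bF(p)$. Then $2\alpha=(1-F)\beta_0$ and $(1+F)\beta_{j-1}=(1-F)\beta_j$ for $j\ge1$. Since $F\succeq0$, the operator $(1+F)^{-1}(1-F)$ is a contraction, so $\|\beta_{j-1}\|\le\|\beta_j\|$. As $\beta$ is square summable, $\beta=0$ and $\alpha=0$. Hence $\bB(p)$ has dense range.

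Since $\cM$ is properly infinite, there are unitary operators $\cH^\infty\to\cH$ and $\cH^\infty\to\cH^2$ with entries in $\cM$. They turn $\bB$ and $\bG$ into polynomials over $M_2(\cM)$.
\end{proof}

\begin{prop}
\label{typeone}
Let $\cA=L^\infty(\Omega,\mu)$, where $\mu$ is a finite measure, and let $\bF\in M_n(\cA)[x_1,\ldots,x_d]$ be positive semidefinite. There exists a hermitian $q\in\cA[x_1,\ldots,x_d]$ such that $q^2\bF$ is a sum of hermitian squares and $q(p)$ has dense range for almost every $p\in\RR^d$.
\end{prop}

\begin{proof}
Assertion (2) of Theorem \ref{theorema} holds for positive semidefinite hermitian matrices over $R(i)[x_1,\ldots,x_d]$, where $R$ is any real closed field: diagonalize over the field of rational functions and apply Artin's theorem. For fixed $n$, $d$ and $\deg\bF$, the degree of the denominator and the number of squares can therefore be bounded. Otherwise an ultraproduct of counterexamples would contradict this statement for an ultrapower $R$ of $\RR$.

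By semialgebraic choice \cite[Chapter 6]{vdd}, the denominator and the squares can be chosen as semialgebraic, hence Borel, functions of the matrix polynomial. By scaling, we may assume that their coefficients are bounded by $1$. For almost every $\omega\in\Omega$, the matrix polynomial $\bF_\omega$ is positive semidefinite on $\mathbb{Q}^d$, hence on $\RR^d$. Applying our choice to $\bF_\omega$, we get $q$ such that $q^2\bF$ is a sum of hermitian squares and $q_\omega\ne0$ for almost every $\omega$. By Fubini's theorem, for almost every $p$ the function $q(p)\in\cA$ is nonzero almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremc}]
By Propositions \ref{infinite} and \ref{typeone}, (3) implies (1) with $m=1$. Clearly, (1) implies (2).

Suppose that (3) fails. We claim that there are $\ast$-homomorphisms $\phi_l\colon M_{4n_l}(\CC)\to\cM$ and normal tracial states $\tau_l$ on $\cM$, $l\ge1$, such that the projections $e_l=\phi_l(\bI)$ are pairwise orthogonal and
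\begin{equation}
\label{eqgrow}
n_l\,\tau_l(e_l)\to\infty.
\end{equation}
By the type decomposition \cite[Chapter V]{tak}, there are two cases. In the first, $\cM$ has a direct summand of type $\mathrm{II}_1$. Let all $\tau_l$ be equal to one normal tracial state of this summand. By repeated halving, we find orthogonal projections $e_l$ in it with $\tau_l(e_l)=2^{-l}$. Each $e_l\cM e_l$ is of type $\mathrm{II}_1$, so it contains a unital copy of $M_{4n_l}(\CC)$ for $n_l=4^l$. In the second case, $\cM$ has nonzero direct summands $M_{k_l}(\cA_l)$ with $\cA_l$ abelian and $4\le k_1<k_2<\cdots$. Let $n_l=\lfloor k_l/4\rfloor$, let $\phi_l$ be the embedding into the upper left corner of the $l$-th summand, and let $\tau_l$ be a normal tracial state of that summand. Then $\tau_l(e_l)\ge\frac12$. This proves the claim.

The polynomial
$$\bF:=\sum_ln_l^{-2}\,\phi_l\big(\bH_{n_l}(x_1,x_2)\big)$$
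has coefficients in $\cM$, because the summands are orthogonal and have uniformly bounded coefficients. It is positive semidefinite by Lemma \ref{positive}. Suppose that $m$, $\bB$ and $p$ are as in (2), and let $D=\deg\bB$. By substituting $p_3,\ldots,p_d$ for $x_3,\ldots,x_d$, we may assume that $d=2$.

Fix $l$, write $n=n_l$, and let $z$ be the support of $\tau_l$. It is a central projection and $\tau_l$ is faithful on $z\cM$. As a matrix over $z\cM$, the operator $z\bB(p)$ has dense range, so it is injective. Let $Q_0$ be the projection onto $\ke\bR_n(X_n,Y_n)$ and put $Q=z\,(\phi_l\otimes\mathrm{id})(Q_0)\oplus0$. By Lemma \ref{flux},
$$(\bF\oplus\bI_m)(X_n,Y_n)\,Q=-n^{-2}Q,\qquad\dim Q=\frac{\tau_l(e_l)}{4n}\cdot2n^2.$$
Proposition \ref{index}, applied to $z\cM$, gives
$$\tfrac12\,n_l\,\tau_l(e_l)\le(1+m)(2D+2)(2D+1)$$
for every $l$. This contradicts \eqref{eqgrow}, so (2) fails.
\end{proof}

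\section{Arbitrary certificates}
\label{sec6}

In this section we prove Theorem \ref{theoremd}. We will use two known results.
\begin{itemize}
\item (Milnor \cite[Theorem 2]{m}.) A subset of $\RR^M$ defined by any number of polynomial equations of degree at most $k$ has at most $k(2k-1)^{M-1}\le(2k)^M$ connected components.
\item (Charbonnel and Moreau \cite[Theorem 1]{cm}, for $\mathfrak{gl}_n$.) The \textit{nilpotent bicone}, that is, the set of pairs $(\bA,\bB)\in M_n(\CC)^2$ whose linear span consists of nilpotent matrices, has dimension $3n(n-1)/2$.
\end{itemize}

Fix $n\ge2$. For $(\bA,\bB)\in M_n(\CC)^2$ write
$$\chi(z,w):=\det(\bI-z\bA-w\bB),$$
and let $\chi'(z,w)$ be the minor obtained by deleting the first row and column. Both polynomials have constant term $1$. Their degrees are at most $n$ and $n-1$ respectively. Put
$$\nu_n:=\prod_{j=1}^nj^{\,j+1},\qquad\text{so that}\qquad\log\nu_n=\big(\tfrac12+o(1)\big)n^2\log n.$$

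\begin{lem}
\label{many}
There exist a subspace $\Lambda\subseteq M_n(\CC)^2$ of dimension $n(n+3)/2$ and $f\in\CC[z,w]$ of degree $n$ such that the equation $f\chi'=g\chi$ has exactly $\nu_n$ solutions $(\bA,\bB,g)$ in the space
$$\Theta:=\Lambda\times\{g\in\CC[z,w]\mid\deg g\le n-1\}.$$
\end{lem}

\begin{proof}
The nonconstant monomials of $\chi$ have $s=n(n+3)/2$ coefficients. They are forms in $(\bA,\bB)$, and $j+1$ of them have degree $j$, for $j=1,\ldots,n$. Their common zero set is the nilpotent bicone, which is a cone of dimension $2n^2-s$. A generic subspace $\Lambda$ of dimension $s$ meets it only in $0$. By B\'ezout's theorem, the coefficients define a finite map $\Lambda\to\CC^s$ of degree $\nu_n$. Hence a generic $f$ of degree $n$ with constant term $1$ is equal to $\chi$ for exactly $\nu_n$ points of $\Lambda$. We choose such an $f$ that is also irreducible.

If $f\chi'=g\chi$, then $g\ne0$. Since $\deg g<n$ and $f$ is irreducible, $f$ divides $\chi$. It follows that $\chi=f$ and $g=\chi'$. The converse is clear.
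\end{proof}

Let $\Theta_0\subseteq\Theta$ be the set of these $\nu_n$ solutions. The real dimension of $\Theta$ is $2n^2+4n$. We show next that $\Theta_0$ can be detected by the positivity of a matrix polynomial whose size is linear in $n$.

\begin{prop}
\label{family}
For every compact set $C\subseteq\Theta\setminus\Theta_0$, there is a family $\bF_\theta\in\cP_{14n+8}$, $\theta\in\Theta$, such that:
\begin{enumerate}
\item the coefficients of $\bF_\theta$ are polynomials of degree at most $2$ in the real coordinates of $\theta$,
\item $\bF_\theta\succeq\bI$ on $\RR^2$ for every $\theta\in\Theta_0$,
\item $\bF_\theta$ is not positive semidefinite for any $\theta\in C$.
\end{enumerate}
\end{prop}

\begin{proof}
Pick $\rho>0$ such that $\rho(\|\bA\|+\|\bB\|)\le\frac12$ for all $\theta=(\bA,\bB,g)$ in $C\cup\Theta_0$. For these $\theta$, the function
$$h_\theta(z,w):=(f\chi'/\chi-g)(\rho z,\rho w)$$
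is holomorphic near the closed unit bidisc. It vanishes identically on $\TT^2$ iff $\theta\in\Theta_0$. By compactness, there is $c>0$ such that $\max_{\TT^2}|h_\theta|>c$ for all $\theta\in C$.

We compute $h_\theta$ by a linear system. Let $u\in\CC^{7n+4}$ consist of a number $\sigma$, vectors $v,v',v''\in\CC^n$, numbers $\alpha_a,\beta_a,\gamma_a$ for $0\le a\le n$, and numbers $\gamma'_a$ for $1\le a\le n$. Put $\gamma'_{n+1}=0$, and let $f_{ab},g_{ab}$ be the coefficients of $f,g$. For $(z,w)\in\TT^2$ consider the $5n$ equations
\begin{equation}
\label{eqshift}
\begin{gathered}
v'=zv,\qquad v''=wv,\\
\alpha_a=z\alpha_{a-1},\quad\beta_a=z\beta_{a-1},\quad\gamma'_a=w\gamma_a\qquad(1\le a\le n)
\end{gathered}
\end{equation}
and the $2n+3$ equations
\begin{equation}
\label{eqconst}
\begin{gathered}
v=\rho(\bA v'+\bB v'')+\sigma e_1,\qquad\alpha_0=v_1,\qquad\beta_0=\sigma,\\
\gamma_b=\gamma'_{b+1}+\sum_{a=0}^n\rho^{a+b}(f_{ab}\alpha_a-g_{ab}\beta_a)\qquad(0\le b\le n).
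\end{gathered}
\end{equation}
Write $\bE_\theta(z,w)u$ for the vector of differences between their left and right sides. For $\theta\in C\cup\Theta_0$ and every $\sigma$, the system has a unique solution. It satisfies $v=\sigma(\bI-\rho z\bA-\rho w\bB)^{-1}e_1$, and so, by Cramer's rule,
$$\gamma_0=\sigma h_\theta(z,w).$$
In particular, the map $u\mapsto(\sigma,\bE_\theta(z,w)u)$ is invertible. By compactness, there is $\kappa>0$ such that
\begin{equation}
\label{eqkappa}
\|u\|^2\le\kappa\big(|\sigma|^2+\|\bE_\theta(z,w)u\|^2\big)
\end{equation}
for all $u$, all $\theta\in C\cup\Theta_0$ and all $(z,w)\in\TT^2$. If $\theta\in\Theta_0$, then every solution has $\gamma_0=0$. We subtract from $u$ the solution with the same $\sigma$ and apply \eqref{eqkappa}, which gives
\begin{equation}
\label{eqgood}
|\gamma_0|^2\le\kappa\|\bE_\theta(z,w)u\|^2\qquad\text{for all }u\text{ and all }\theta\in\Theta_0.
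\end{equation}

Now substitute $z=\zeta(x)$ and $w=\zeta(y)$, and multiply each equation in \eqref{eqshift} by its denominator $x+i$ or $y+i$. This turns $\bE_\theta$ into a matrix $\bR_\theta(x,y)$ whose entries are affine in $x$, $y$ and $\theta$. At real points it has the same kernel as $\bE_\theta$, and $\|\bR_\theta u\|\ge\|\bE_\theta u\|$. Put $\lambda=\kappa/c^2$ and define a hermitian matrix polynomial $\bH_\theta$ by
$$u^*\bH_\theta u=\lambda\kappa\|\bR_\theta u\|^2+\|u\|^2-\lambda|\gamma_0|^2.$$
Its real form $\bF_\theta$ satisfies (1), and it satisfies (2) by \eqref{eqgood}. If $\theta\in C$, then $|h_\theta(\zeta(x),\zeta(y))|>c$ for some $(x,y)\in\RR^2$, because $\zeta(\RR)$ is dense in $\TT$. By \eqref{eqkappa}, the solution $u$ with $\sigma=1$ at this point satisfies $u^*\bH_\theta u<\kappa-\lambda c^2=0$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremd}]
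Let $n=\lfloor(N-8)/14\rfloor$. Choose pairwise disjoint closed balls centered at the points of $\Theta_0$, and let $C$ be the union of their boundaries. Take the family from Proposition \ref{family} and add an identity block, so that $\bF_\theta\in\cP_N$. The set
$$Z':=\{(\theta,\eta)\in\Theta\times\RR^L\mid(\bF_\theta,\eta)\in Z\}$$
is defined by equations of degree at most $2\delta$ in $L+2n^2+4n$ real unknowns. Its projection to $\Theta$ contains $\Theta_0$ and does not meet $C$. Points of $Z'$ that lie over different points of $\Theta_0$ therefore belong to different connected components. By Milnor's bound,
$$\nu_n\le(4\delta)^{L+2n^2+4n}.$$
For fixed $\delta$ and $N\to\infty$, it follows that
$$L\ge\big(\tfrac12+o(1)\big)\frac{n^2\log n}{\log(4\delta)}=\big(\tfrac1{392}+o(1)\big)\frac{N^2\log N}{\log(4\delta)}.\qedhere$$
\end{proof}

\end{document}
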